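\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{ex}[defn]{Example}
\theoremstyle{plain}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{theorem}[defn]{Theorem}
\newtheorem{proposition}[defn]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}

\begin{document}

\title[Degenerations from arbitrary Laurent presentations]{Toric degenerations from arbitrary Laurent presentations of Givental's Landau-Ginzburg models}
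\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Doran and Harder showed that an amenable collection of vectors gives both a Laurent polynomial expression for Givental's Landau-Ginzburg model of a toric complete intersection $X$ and a matching toric degeneration of $X$. We prove that the degeneration exists without any amenable collection. Suppose that the last part of the nef partition is big. Then every birational map which is rational in the parameters of the model, and which turns the superpotential into a Laurent polynomial, yields a toric degeneration of $X$ for every polarization coming from the ambient variety. If the ambient variety is smooth and the last part is ample, the anticanonical statement also holds for each fixed value of the parameters. Finally, we find a smooth weak Fano threefold whose Givental model is irrational.
\end{abstract}
\maketitle

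\section{Introduction}

The mirror of a Fano variety $X$ is expected to be a Landau-Ginzburg model, that is, a variety $X^\vee$ with a regular function $w$. Tori in $X^\vee$ should reflect toric degenerations of $X$. Doran and Harder \cite[\S1]{DH} attribute the following form of this expectation to Galkin and Usnich \cite{GU} and to Przyjalkowski \cite{Prz}: whenever a birational map $\phi:(\C^\times)^n\dashrightarrow X^\vee$ turns $w$ into a Laurent polynomial with Newton polytope $\Delta$, the variety $X$ degenerates to the toric variety $X_\Delta$.

Let $X$ be the complete intersection in a toric variety $Y$ attached to a $\mathbb{Q}$-nef partition $E_1,\dots,E_{k+1}$, and let $D_1,\dots,D_{k+1}$ be the corresponding divisors. Givental's model \cite{Giv} is
\begin{equation}\label{eq:LG}
X^\vee=\Big\{\sum_{\rho\in E_i}a_\rho x^\rho=1,\ \ 1\le i\le k\Big\},\qquad w=\sum_{\rho\in E_{k+1}}a_\rho x^\rho .
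\end{equation}
The main theorem of \cite{DH} confirms the expectation for the maps $\phi$ that come from \emph{amenable collections} of vectors. These maps are triangular substitutions, and the degenerations are cut out by binomials in $Y$.

We treat arbitrary maps. Regard the $a_\rho$ as indeterminates and put $\K=\C(a_\rho)$. A \emph{Laurent presentation} of \eqref{eq:LG} is a Laurent polynomial $f=\phi^*w$, where $\phi$ is any birational map over $\K$ from a split torus to $X^\vee$. We do not assume that $\phi$ preserves a volume form or factors into elementary mutations.

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:A}
Let $X$ be a quasi-Fano complete intersection in a complete toric variety $Y$, with $D_{k+1}$ big. Let $f$ be any Laurent presentation of its Givental model, and let $\Delta$ be the Newton polytope of $f$.
\begin{enumerate}
\item For every torus invariant divisor $D$ on $Y$, the section ring $R(X,D)$ degenerates to the toric ring of the polytope $P_D(f)$ obtained by tropicalizing $f$.
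\item The scheme $\Proj R(X,D_{k+1})$ degenerates to $X_\Delta$.
\item If $Y$ is projective, and either $D_{k+1}$ or all of $D_1,\dots,D_k$ are Cartier, then $X$ degenerates to a toric variety whose primitive ray generators have convex hull $\Delta$.
\end{enumerate}
\end{theorem}

An amenable collection forces $D_{k+1}$ to be big and gives a Laurent presentation. For projective $Y$, part (3) therefore extends the correspondence of \cite[Theorem 2.20]{DH} from amenable collections to all presentations, although the limit need no longer lie in $Y$. No smoothness or ampleness is required. The theorem also applies to nef partitions with no amenable collection at all (Example \ref{ex:dp5}).

One may instead fix complex values of the $a_\rho$ and allow maps which exist only for those values. The expectation is then false in the generality of Theorem \ref{thm:A} (Example \ref{ex:F2}). It is true for Givental's original class of Fano varieties.

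\begin{theorem}[Theorem \ref{thm:fixed}]\label{thm:B}
Let $Y$ be smooth and $D_{k+1}$ ample, and fix any $a_\rho\in\C^\times$. If $\phi:(\C^\times)^n\dashrightarrow X^\vee$ is birational and $\phi^*w$ is a Laurent polynomial with Newton polytope $\Delta$, then $X$ degenerates to $X_\Delta$.
\end{theorem}

The existence of a presentation does not follow from bigness. In Proposition \ref{prop:cubic} we give a smooth weak Fano threefold, with $D_{k+1}$ big, whose Givental model is birational to a smooth cubic threefold. We do not decide whether every toric degeneration of $X$ comes from a presentation.

The earlier results known to us concern special maps $\phi$. Coates, Kasprzyk and Prince \cite{CKP} recast amenable collections as scaffoldings. Prince \cite{Pri} related the polynomials coming from different nef partitions by volume preserving maps. Przyjalkowski and Shramov \cite{PS} recently found a matching Laurent polynomial and degeneration for every smooth well formed Fano weighted complete intersection. Ilten \cite{Ilt} and Petracci \cite{Pet} joined the two toric varieties of one elementary mutation by a pencil, and \cite{KKPS} uses this to propagate degenerations from a toric variety with unobstructed deformations. Corti \cite{Cor} conjectured a general correspondence between torus charts and toric degenerations and sketched a proof for surfaces. Polytopes like $P_D(f)$ appear for Grassmannians in \cite{RW}.

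Our proof applies mirror symmetry to the total space of the family \eqref{eq:LG}. We build an algebra with a basis of valuations, whose structure constants count discs. One specialization is a complete intersection in the Cox ring of $Y$, and another is toric. Such algebras are due to Gross, Hacking and Keel \cite{GHK}, and counts of this kind to Keel and Yu \cite{KY} and Keel, White and Yu \cite{KWY}. The last two papers assume a smooth affine log Calabi-Yau variety, which an arbitrary $\phi$ does not provide, so we give a direct construction. Its proof of associativity borrows the idea of factorization from geometric representation theory \cite{FM,MV}.

\subsection{Organization}
Section \ref{sect:general} constructs the algebra for two birational tori. Section \ref{sect:ci} applies it to Givental's models and proves Theorem \ref{thm:A}. Section \ref{sect:apply} proves Theorem \ref{thm:B} and gives the examples.

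\section{General results}\label{sect:general}

\subsection{Toric facts and notation}

We follow \cite{DH}, and refer to \cite{CLS} for toric geometry. Let $M$ be a lattice of rank $n+k$ with dual $N$, where $n\ge1$ and $k\geq 0$. Let $\Sigma$ be a complete fan in $M_{\mathbb R}$, with set of primitive ray generators $\Sigma[1]$ and toric variety $Y$. A \emph{$\mathbb{Q}$-nef partition} divides $\Sigma[1]$ into nonempty sets $E_1,\dots,E_{k+1}$ for which there are convex functions $\varphi_i$, linear on the cones of $\Sigma$, equal to $1$ on $E_i$ and to $0$ on the other generators. Put $D_i=\sum_{\rho\in E_i}D_\rho$ and $A=D_{k+1}$.

The divisor $A$ is big exactly when some $u\in N$ is positive on $E_1\cup\dots\cup E_k$. If $v_1,\dots,v_k$ is an amenable collection \cite[Definition 2.2]{DH}, then $u=-\sum c_iv_i$ has this property for $0<c_1\ll\dots\ll c_k$. The substitution of \cite[Theorem 2.16]{DH} is defined over $\K$, so it gives a Laurent presentation.

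Let $S=\C[\xi_\rho]$ be the Cox ring. For $D=\sum d_\rho D_\rho$, the space $S_D$ has a basis of monomials $\xi^b$ with $b_\rho=\langle u,\rho\rangle+d_\rho\ge0$, $u\in N$. The regular sequences $F=(F_1,\dots,F_k)$ form an open subset $\cU$ of $\prod_{i\le k}S_{D_i}$. The corresponding subschemes $X=X_F$ of $Y$ are the \emph{quasi-Fano complete intersections}. We write $X_0$ for the one defined by the monomials $\xi_{E_i}=\prod_{\rho\in E_i}\xi_\rho$. Set
$$R(X,D)=\bigoplus_{d\ge0}\big(S/(F)\big)_{dD}.$$
By the Koszul complex these algebras form a flat family over $\cU$. If $D$ is ample then $\Proj R(X,D)=X$.

For a rational polytope $P$, let $R(P)$ be the semigroup algebra whose degree $d$ part is spanned by the lattice points of $dP$. If a lattice polytope $\Delta$ has the origin in its interior, let $\Delta^\circ=\{u:\langle u,\Delta\rangle\ge-1\}$. Then $X_\Delta=\Proj R(\Delta^\circ)$ is the toric variety of the face fan of $\Delta$.

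\begin{defn}
We say that $R(X,D)$ \emph{degenerates} to $R$ if there is a flat family of finitely generated graded algebras over a smooth connected curve with one fiber $R$, such that all other fibers have the form $R(X_F,D)$ with $F\in\cU$, and one of them is $R(X,D)$. We use the same word for the family obtained by applying $\Proj$.
\end{defn}

\begin{lemma}\label{lem:hilb}
Let $\Lambda$ be a $\C$-algebra which is a domain, with homomorphisms $e_0,e_1:\Lambda\to\C$, and let $\Lambda_j$ be its localization at $\ker e_j$. Let $\cR$ be an $\mathbb N$-graded $\Lambda$-algebra whose graded pieces are free of finite rank. Suppose that its fiber at $e_0$ is $R(X_0,D)$, that its fiber $R$ at $e_1$ is finitely generated, and that one of the following holds.
\begin{enumerate}
\item[(a)] $\cR\otimes\Lambda_0\cong R(X_F,D)$ for some $F\in\cU(\Lambda_0)$.
\item[(b)] Every flat graded deformation of $R(X_0,D)$ over a local Artin $\C$-algebra $B$ is isomorphic to $R(X_F,D)$ for some $F\in\cU(B)$.
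\end{enumerate}
Then $R(X,D)$ degenerates to $R$ for every quasi-Fano complete intersection $X$.
\end{lemma}
\begin{proof}
Choose $\ell$ so that $R$ and $\bigoplus_dS_{dD}$ are generated in degrees at most $\ell$. Consider graded algebras with the Hilbert function of $R$, generated in these degrees and equipped with a basis in each degree $1,\dots,\ell$. They are parametrized by a quasi-projective scheme $\mathcal H$, which is open in the Hilbert scheme \cite{HS} of a positively graded polynomial ring. The algebras $R(X_F,D)$, with all choices of bases, are parametrized by a smooth irreducible variety. Let $\mathcal Z\subseteq\mathcal H$ be the closure of its image.

By Nakayama's lemma, a basis of $\cR$ defines morphisms $\Spec\Lambda_j\to\mathcal H$ for $j=0,1$, and they agree at the generic point. In case (a) the morphism for $j=0$ lands in $\mathcal Z$. The same holds in case (b): there $\mathcal Z$ contains all infinitesimal neighborhoods of the image of the closed point, hence a Zariski neighborhood. So $R$ defines a point of $\mathcal Z$.

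The complete intersections fill a dense open subset of $\mathcal Z$. Take an irreducible curve in $\mathcal Z$ which meets this subset and passes through points representing $R$ and $R(X,D)$. Normalize it and delete finitely many points. (If $R\cong R(X,D)$, use the constant family.)
\end{proof}

\subsection{Valuations}

Let $K$ be a purely transcendental extension of $\C$ of degree $r$. A \emph{chart} is a torus $T=\Spec\C[M_T]$ together with an identification of its function field with $K$. Let $N_T$ be the dual of $M_T$, and let $\omega_T$ be the logarithmic volume form. Two charts are \emph{compatible} if their volume forms differ by a constant factor. We identify a prime divisor on a model of $K$ with its valuation.

Given $u\in N_T$, decompose $h\in\C[M_T]$ as $\sum_jh_j$, where $h_j$ has degree $j$ with respect to $u$. For an irreducible $g\in\C[M_T\cap u^\perp]$, define valuations of $K$ by
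$$\nu_u(h)=\min\{j:h_j\neq0\},\qquad \nu_{u,g}(h)=\min_j\,(j+\ord_gh_j).$$
We call the valuations $\nu_u$ \emph{monomial}. The next lemma is essentially in \cite[\S2]{Cor}.

\begin{lemma}\label{lem:val}
Let $G$ be a prime divisor on a normal model of $K$. Then $\ord_G\omega_T\ge-1$, with equality exactly when $\ord_G=\nu_u$ for a primitive $u$. If $\ord_G\omega_T=0$, then $\ord_G=\nu_{u,g}$ for some $u$ and $g$.
\end{lemma}
\begin{proof}
Let $u$ be the restriction of $\ord_G$ to characters. If $u=0$, then $G$ has a center on the smooth variety $T$. Hence $\ord_G\omega_T\geq0$, with equality only if $G$ is a divisor of $T$.

Otherwise choose coordinates $t,y_2,\dots,y_r$ with $\ord_Gt=q>0$ and $\ord_Gy_i=0$. Let $c$ be the codimension of the center of $G$ on $\Spec\C[t,y^{\pm1}]$. At the generic point of the center choose \'etale coordinates $t,g_2(y),\dots,g_r(y)$ such that $t,g_2,\dots,g_c$ define the center and the others are units. Then $\omega_T$ is a unit times $g_2\cdots g_c\,d\log t\wedge d\log g_2\wedge\dots\wedge d\log g_r$. A wedge of logarithmic differentials has at most a simple pole, so
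$$\ord_G\omega_T+1\ge\ord_G(g_2\cdots g_c)\ge c-1 .$$
If $c=1$, then $G=\{t=0\}$ and the order is $-1$. This proves the first claim.

If the order is $0$, the center is $\{t=g=0\}$ for an irreducible $g(y)$ with $\ord_Gg=1$. Now $(t/g^q,y)$ are the coordinates of a compatible chart, and they are units along $G$. By the first paragraph $G$ is the divisor $\{g=0\}$ of that chart. This means that $\ord_G=\nu_{u,g}$.
\end{proof}

In particular, compatible charts have the same set $\cB$ of monomial valuations.

\subsection{Multiplicities}

Fix a chart $T$. A \emph{labelled set} is a finite set $I=I_0\sqcup I_1$ with a vector $u_i\in N_T$ for each $i\in I$, and an irreducible $g_i\in\C[M_T\cap u_i^\perp]$ for each $i\in I_1$. Elements of $I_0$ are \emph{inputs}, and elements of $I_1$ are \emph{crossings}.

For $p\in\mathbb A^I$ put $\pi_I=\prod_i(z-p_i)$. Let $\cM_I$ be the variety of pairs $(p,U)$ with $U\in T(\C[z]/\pi_I)$. In coordinates, $U$ is an $r$-tuple of polynomials of degree less than $|I|$ which do not vanish at any $p_i$. So $\cM_I$ is open in $\mathbb A^{(r+1)|I|}$. Where the $p_i$ are distinct, put
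$$\lambda_i=U(p_i)\prod_{j\ne i}(p_i-p_j)^{u_j}\in T .$$
The map $(p,\lambda)$ identifies this locus with the product of a configuration space and $T^I$. Let $Z_I\subseteq\cM_I$ be the closure of the subset where $g_i(\lambda_i)=0$ for all crossings. It is irreducible of dimension $r|I|+|I_0|$, and it is invariant under translation of $z$.

Suppose that $I$ is partitioned into blocks $B$, and restrict to the open set where points in different blocks are distinct. There the Chinese remainder theorem shows that
$$U\mapsto\Big(U\prod_{j\notin B}(z-p_j)^{u_j}\bmod\pi_B\Big)_B$$
identifies $\cM_I$ with $\prod_B\cM_B$. It preserves the $\lambda_i$, so it identifies $Z_I$ with $\prod_BZ_B$. We call this \emph{factorization}.

\begin{lemma}\label{lem:dim}
Every fiber of $Z_I\to\mathbb A^{I_0}$ has dimension at most $r|I|$.
\end{lemma}
\begin{proof}
Stratify the fiber according to which points coincide, and factorize. A block $B$ containing an input has all its points fixed, so it contributes at most $r|B|$. Any other block contributes at most $\dim Z_B=r|B|$.
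\end{proof}

Let $C_I\subseteq\cM_I$ be the locus where all $p_i$ vanish, and let $C_I^+$ be the locus where they are all equal. These are irreducible of dimensions $r|I|$ and $r|I|+1$. By Lemma \ref{lem:dim}, $Z_I$ meets $\{p_i=0:i\in I_0\}$ properly. For $I_0\ne\emptyset$, define $\mu(I)$ to be the coefficient of $C_I$ in the intersection cycle. If $I_0=\{1,2\}$, translation invariance shows that $\mu(I)$ is the coefficient of $C_I^+$ in the divisor of $p_1-p_2$ on $Z_I$.

\begin{proposition}\label{prop:mu}
\begin{enumerate}
\item Let $I_0=\{1,2\}$. If $I_1=\emptyset$, then $\mu(I)=1$. If $I_1\neq\emptyset$ and $u_2=0$, then $\mu(I)=0$.
\item Let $I_0=\{1,2,3\}$. Then $\mu(I)=\sum_B\mu(B)\mu(I/B)$. Here $B$ runs over the subsets with $B\cap I_0=\{1,2\}$, and $I/B$ is obtained by replacing $B$ with one input labelled $\sum_{i\in B}u_i$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) If $I_1=\emptyset$ then $Z_I=\cM_I$. Now let $u_2=0$ and $J=I\setminus\{2\}$. Forgetting $p_2$ maps $Z_I$ into $Z_J$ and $C_I^+$ onto $C_J^+$. If $\mu(I)\ne0$, then $C_J^+\subseteq Z_J$. The two have the same dimension, so they are equal. This forces $|J|=1$.

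(2) We first intersect $Z_I$ with $\{p_1=p_2\}$. A component $W$ has dimension $r|I|+2$, so by Lemma \ref{lem:dim} it dominates the plane $\{p_1=p_2\}$ in $\mathbb A^{I_0}$. Thus $B=\{i:p_i=p_1\text{ on }W\}$ does not contain $3$. Under factorization the generic point of $W$ lies in $C_B^+\times Z_{I\setminus B}$, which is irreducible of dimension $r|I|+2$. So $W$ is the closure $W_B$ of this product, and factorization shows that the intersection cycle is $\sum_B\mu(B)W_B$.

On the locus in $\cM_I$ where the points of $B$ coincide, reduction modulo $\pi_{I/B}$ is an affine space bundle over $\cM_{I/B}$. The preimages of $Z_{I/B}$ and $C_{I/B}$ are $W_B$ and $C_I$. Hence $C_I$ has coefficient $\mu(I/B)$ in $W_B\cdot\{p_1=p_3=0\}$. Associativity of proper intersections \cite[Chapters 2 and 7]{Ful} gives the formula.
\end{proof}

\subsection{Discs}

The numbers $\mu(I)$ are defined in one chart. We now interpret them in a way that does not refer to a chart.

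Let $\nu\in\cB$, and let $L\supset\C$ be an algebraically closed field. A \emph{generic loop} of type $\nu$ is a $\C$-algebra homomorphism $\bar\gamma:K\to L((z))$ such that, in coordinates $x_1,\dots,x_r$ on $T$,
$$\bar\gamma(x_j)=z^{\nu(x_j)}\sum_{l\ge0}\alpha_{jl}z^l,$$
where the $\alpha_{jl}$ form a transcendence basis of $L$ over $\C$. Then $\ord_z\circ\bar\gamma=\nu$. We write $\alpha_l=(\alpha_{1l},\dots,\alpha_{rl})$.

\begin{lemma}\label{lem:loop}
The notion of generic loop does not depend on the coordinates, and it is the same in compatible charts.
\end{lemma}
\begin{proof}
The field $\C(\alpha_{jl})$ is generated by the coefficients of all the series $\bar\gamma(h)$, so it is intrinsic. Let $\nu=q\ord_G$ with $q>0$, and consider the toric variety $T\cup G\cong\mathbb A^1\times(\C^\times)^{r-1}$. The arcs on it having contact order $q$ with $G$ form an irreducible scheme, as in \cite{ELM}. The $\alpha_{jl}$ are algebraically independent exactly when $\bar\gamma$ is its generic point. This condition depends only on a neighborhood of the generic point of $G$, and such a neighborhood is shared by compatible charts. For $\nu=0$ the condition says that $\bar\gamma$ is the generic arc on $T$, which depends only on a dense open subset.
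\end{proof}

Fix a generic loop $\bar\gamma$ of type $\nu''\in\cB$. Let $\cO=\bigcup_eL[[\epsilon^{1/e}]]$, with maximal ideal $\mathfrak m$, and let $\cO\{z\}=\bigcup_eL[[\epsilon^{1/e},z]]$. Let $\mathcal F$ be the localization of $\cO\{z\}$ at the kernel of the reduction map to $L[[z]]$. By the theorems of Weierstrass and Puiseux, each unit of $\mathcal F$ is uniquely a unit of $\cO\{z\}$ times a finite product of integer powers of factors $z-p$ with $p\in\mathfrak m$.

A \emph{disc} over $\nu''$ is a $\C$-algebra homomorphism $\gamma:K\to\mathcal F$ lifting $\bar\gamma$. Equivalently, it is a point of $T(\mathcal F)$ lifting $\bar\gamma$. At each $p\in\mathfrak m$ it has a valuation $\gamma_p=\ord_{z-p}\circ\gamma$, and
\begin{equation}\label{eq:degree}
\nu''(h)=\sum_{p\in\mathfrak m}\gamma_p(h)\qquad\text{for all }h\in K^\times .
\end{equation}

Let $\Gamma$ be the group of $\C$-algebra automorphisms of $\cO$ which fix every $\epsilon^{1/e}$, induce the identity on $L$, and preserve $L[[\epsilon^{1/e}]]$ for sufficiently divisible $e$. Hensel's lemma gives the following fact.
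\begin{itemize}
\item[($*$)] Any lifts of the $\alpha_{jl}$ lying in a single ring $L[[\epsilon^{1/e}]]$ are the images of the $\alpha_{jl}$ under a unique element of $\Gamma$.
\end{itemize}
The group $\Gamma$ acts on discs through their coefficients. The action is free: an element fixing $\gamma$ fixes the unit parts of the $\gamma(x_j)$, whose coefficients lift the $\alpha_{jl}$.

Let $I$ be a labelled set with $I_0=\{1,2\}$ and $\nu''=\nu_{\sum u_i}$. An \emph{$I$-disc} is a disc $\gamma$ together with distinct points $p_i\in\mathfrak m$, where $p_1=0$ and $p_2=\epsilon$, such that
$$\gamma=U\prod_{i\in I}(z-p_i)^{u_i}\quad\text{with }U\in T(\cO\{z\}),$$
and $g_i(\lambda_i)=0$ for all crossings.

\begin{proposition}\label{prop:discs}
There are exactly $\mu(I)$ orbits of $I$-discs under $\Gamma$. For any $I$-disc, $\gamma_{p_i}$ equals $\nu_{u_i}$ at an input and $\nu_{u_i,g_i}$ at a crossing. At every other point, $\gamma_p$ is trivial or is a prime divisor of $T$.
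\end{proposition}
\begin{proof}
Put $q=|I|$. Weierstrass division gives
$$U=\sum_{l<q}b_lz^l+\pi_IV,\qquad V=\sum_{l\ge q}b_lz^{l-q},$$
where $b_l\in\cO^r$ lifts $\alpha_l$. By ($*$), each orbit has exactly one member with $b_l=\alpha_l$ for all $l$. We call it normalized. It is determined by the points $p_i$.

By translation invariance $Z_I\cong\mathbb A^1\times Z'$, where $Z'=Z_I\cap\{p_1=0\}$ is a variety of dimension $rq+1$. Project $Z'$ to the space $\mathbb A^{rq}$ of coefficients of $U$. Let $\mathcal C\subset\mathbb A^I_L$ be the fiber over the geometric generic point $(\alpha_l)_{l<q}$. It is a reduced curve or is empty, and the generic point of $C_I$ corresponds to the origin of $\mathbb A^I_L$. So $\mu(I)$ is the intersection multiplicity of $\mathcal C$ with $\{p_2=0\}$ at the origin. This is the number of $\cO$-points of $\mathcal C$ centered at the origin with $p_2=\epsilon$, because a branch on which $p_2$ has order $e$ carries $e$ such points.

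Since $\epsilon$ is transcendental over $L$, each such point lies over the generic point of $Z'$. Hence its coordinates $p_i$ are distinct, and $\lambda_i$ is a generic point over $\C$ of $T$ (for an input) or of $\{g_i=0\}$ (for a crossing). These $\cO$-points are therefore exactly the normalized $I$-discs. This proves the first claim.

We may compute the valuations on a normalized disc. Near $p_i$ we have
$$\gamma=(z-p_i)^{u_i}\big(\lambda_i+\lambda_i'(z-p_i)+\cdots\big).$$
At an input, the genericity of $\lambda_i$ gives $\gamma_{p_i}=\nu_{u_i}$.

Now let $i$ be a crossing. Let $L_0\subset L$ be the algebraic closure of $\C(\alpha_l:l<q)$, and let $K_0$ be the field of Puiseux series over $L_0$. All the $p_j$ and the coordinates of $\lambda_i$ lie in $K_0$. The coordinates of $V(p_i)$ reduce to those of $\alpha_q$, so they are algebraically independent over $K_0$. As $\pi_I'(p_i)\ne0$, the vector $\lambda_i'$ is an invertible affine function of $V(p_i)$ over $K_0$. Since $dg_i\neq0$ at $\lambda_i$, the element $\delta=dg_i(\lambda_i')$ is transcendental over $K_0$.

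Write the $u_i$-homogeneous parts of $h\in\C[M_T]$ as $h_j=g_i^{e_j}\tilde h_j$ with $g_i\nmid\tilde h_j$. The leading term of $\gamma(h_j)$ is $\delta^{e_j}\tilde h_j(\lambda_i)(z-p_i)^{j+e_j}$. Terms with the same $j+e_j$ involve different powers of $\delta$, so they cannot cancel. Thus $\gamma_{p_i}=\nu_{u_i,g_i}$.

Finally, let $p$ be another point with $\gamma_p$ nontrivial. Then some irreducible $g\in\C[M_T]$ vanishes at the point $\gamma(p)$ of $T$. Adjoin $p$ to $I$ as a crossing labelled $(0,g)$. The case just treated gives $\gamma_p=\ord_g$.
\end{proof}

\subsection{The algebra of two charts}

\begin{theorem}\label{thm:algebra}
Let $T_0,T_1$ be compatible charts, and let $W_j=\{h_j\ne0\}\subseteq T_j$ for nonzero Laurent polynomials $h_j$. There are a $\C$-algebra $\Lambda$ which is a domain, homomorphisms $e_0,e_1:\Lambda\to\C$, and elements $c_{\nu\nu'}^{\nu''}\in\Lambda$ for $\nu,\nu',\nu''\in\cB$, with the following properties.
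\begin{enumerate}
\item If $c_{\nu\nu'}^{\nu''}\ne0$ and $h\neq0$ is regular on both $W_0$ and $W_1$, then $\nu''(h)\ge\nu(h)+\nu'(h)$.
\item The rule $\theta_\nu\theta_{\nu'}=\sum c_{\nu\nu'}^{\nu''}\theta_{\nu''}$ is commutative and associative, with unit $\theta_0$, on the free $\Lambda$-module spanned by any subset of $\cB$ which contains $0$, is closed under the rule, and makes the sums finite.
\item Write $\nu,\nu',\nu''$ as $\nu_u,\nu_{u'},\nu_{u''}$ in the chart $T_j$. Then $e_j(c_{\nu\nu'}^{\nu''})=1$ if $u''=u+u'$ and $\nu''(h_j)=\nu(h_j)+\nu'(h_j)$. Otherwise $e_j(c_{\nu\nu'}^{\nu''})=0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\cG$ be the finite set of prime divisors of $T_0$ or $T_1$ which do not lie on both $W_0$ and $W_1$. Let $\beta\in\mathbb N^\cG$. Say that a disc over $\nu''$ has type $(\nu,\nu';\beta)$ if
\begin{itemize}
\item $\gamma_0=\nu$ and $\gamma_\epsilon=\nu'$;
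\item every other $\gamma_p$ is trivial or is a prime divisor of $T_0$ or $T_1$;
\item each $G\in\cG$ occurs at exactly $\beta_G$ points.
\end{itemize}
Let $\kappa_{\nu\nu'}^{\nu''}(\beta)$ be the number of $\Gamma$-orbits of such discs. By Lemma \ref{lem:loop}, this definition favors neither chart.

We compute $\kappa$ in either chart $T$. Split $\cG=\cG^+\sqcup\cG^-$ into the divisors which lie on $T$ and those which do not, and split $\beta=(\beta^+,\beta^-)$ accordingly. By Lemma \ref{lem:val}, each $G\in\cG$ is some $\nu_{u_G,g_G}$, with $u_G=0$ exactly for $G\in\cG^+$. Let $I$ have inputs labelled $u,u'$ and, for each $G\in\cG^-$, exactly $\beta_G$ crossings labelled $(u_G,g_G)$.

Take a disc of type $(\nu,\nu';\beta)$, and number the points at which each $G\in\cG^-$ occurs. Characters have zeros and poles only at these points and at $0,\epsilon$. Also $g_G(\lambda_i)=0$ at each numbered point, since $g_G$ has valuation $1$ there. So we obtain an $I$-disc. Conversely, by Proposition \ref{prop:discs} every $I$-disc arises in this way for some $\beta^+$. Applying \eqref{eq:degree} to characters, and to $g_G$ for $G\in\cG^+$, g'ives
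\begin{equation}\label{eq:beta}
u''=u+u'+\sum_{G\in\cG^-}\beta_Gu_G,\qquad
\beta_G=\nu''(g_G)-\nu(g_G)-\nu'(g_G)-\sum_{G'\in\cG^-}\beta_{G'}\ord_{G'}g_G .
\end{equation}
Thus $\nu$, $\nu'$ and $\beta^-$ determine $\nu''$ and $\beta^+$, and the resulting $\beta^+$ is nonnegative whenever $\mu(I)\ne0$. Since $\Gamma$ acts freely on discs,
\begin{equation}\label{eq:kappa}
\kappa_{\nu\nu'}^{\nu''}(\beta)=\mu(I)\Big/\prod_{G\in\cG^-}\beta_G!\quad\text{if \eqref{eq:beta} holds},
\end{equation}
and $\kappa_{\nu\nu'}^{\nu''}(\beta)=0$ otherwise.

For $G\in\cG$, let $s_G$ be a variable if $G$ lies on $W_0$ or $W_1$, and put $s_G=0$ otherwise. Define
$$c_{\nu\nu'}^{\nu''}=\sum_\beta\kappa_{\nu\nu'}^{\nu''}(\beta)s^\beta\in\C[[s]].$$
Let $\Lambda\subseteq\C[[s]]$ consist of the series with the following property for both $j=0$ and $j=1$: when expanded in the $s_G$ with $G$ not on $W_j$, their coefficients are polynomials in the remaining variables. This is a subring, hence a domain. It contains the $c_{\nu\nu'}^{\nu''}$ by \eqref{eq:beta}. Let $e_j$ send $s_G$ to $1$ if $G$ lies on $W_j$ and to $0$ otherwise.

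A disc that contributes to $c_{\nu\nu'}^{\nu''}$ meets only divisors of $W_0$ or $W_1$. So (1) follows from \eqref{eq:degree}.

Commutativity follows from \eqref{eq:kappa}, and the unit property from Proposition \ref{prop:mu}(1). Consider the coefficient of $s^\beta\theta_{\nu_4}$ in $(\theta_{\nu_1}\theta_{\nu_2})\theta_{\nu_3}$. When the equations \eqref{eq:beta} for the two multiplications are added, the intermediate valuation cancels, leaving a condition symmetric in $\nu_1,\nu_2,\nu_3$. If this condition fails, the coefficient is $0$. If it holds, then by \eqref{eq:kappa} and Proposition \ref{prop:mu}(2) the coefficient is $\mu(J)/\prod_{G\in\cG^-}\beta_G!$, where $J$ has the three inputs and the crossings prescribed by $\beta^-$. This is symmetric, which proves (2).

For (3), work in $T_j$. Only $\beta^-=0$ contributes to $e_j$, and then $\mu(I)=1$ and $u''=u+u'$. The term survives exactly when the nonnegative integers $\nu''(g_G)-\nu(g_G)-\nu'(g_G)$ vanish for all components $G$ of $\{h_j=0\}$. This is the stated condition on $h_j$.
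\end{proof}

\section{Degenerations of toric complete intersections}\label{sect:ci}

Throughout this section $A=D_{k+1}$ is big. We fix a Laurent presentation $f=\phi^*w=\sum_{m\in M'}f_m\zeta^m$, where $M'$ is a lattice of rank $n$ with dual $N'$ and $f_m\in\K$. Its Newton polytope is $\Delta$. For $D=\sum d_\rho D_\rho$, let $\nu_D$ be the monomial valuation of $\K$ with $\nu_D(a_\rho)=d_\rho$. The \emph{tropicalization} of $f$ in degree $D$ is
$$P_D(f)=\{u'\in N'_{\mathbb R}:\langle u',m\rangle+\nu_D(f_m)\ge0\text{ whenever }f_m\ne0\}.$$

\subsection{The total space of Givental's family}

Let $W_0\subset(\C^\times)^{\Sigma[1]}\times\Spec\C[M]$ be the variety defined by the equations \eqref{eq:LG}, with the $a_\rho$ as variables. Let $K$ be its function field, and put $y_\rho=a_\rho x^\rho$. For each $i\le k$ choose $\rho_i\in E_i$, and set
$$t_\rho=y_\rho/y_{\rho_i}\quad(\rho\in E_i),\qquad \tau_i=\sum_{\rho\in E_i}t_\rho=1/y_{\rho_i}.$$
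The $t_\rho$ with $\rho\neq\rho_i$, the $y_\rho$ with $\rho\in E_{k+1}$, and a basis of the characters $x^m$ are coordinates of a chart $T_0$. In this chart $W_0=\{\tau_1\cdots\tau_k\ne0\}$.

To a monomial valuation $\nu$ of $T_0$ attach $u\in N$ and $b\in\Z^{\Sigma[1]}$ by $\langle u,m\rangle=\nu(x^m)$ and $b_\rho=\nu(y_\rho)$. For $\rho\in E_i$ with $i\le k$ we have $b_\rho=\nu(t_\rho)-\min_{\rho'\in E_i}\nu(t_{\rho'})$. So we get a bijection
\begin{equation}\label{eq:B}
\cB\cong\Big\{(u,b):\min_{\rho\in E_i}b_\rho=0\text{ for }i\le k\Big\},\qquad\text{and}\qquad\nu(w)=\min_{\rho\in E_{k+1}}b_\rho .
\end{equation}
The \emph{degree} of $\nu$ is the divisor $\sum_\rho\nu(a_\rho)D_\rho=\sum_\rho(b_\rho-\langle u,\rho\rangle)D_\rho$.

\begin{lemma}\label{lem:vertical}
If $\nu\in\cB$ is nonzero and has degree $0$, then $\nu(w)<0$ and $\nu$ is trivial on $\K$.
\end{lemma}
\begin{proof}
Here $b_\rho=\langle u,\rho\rangle$ and $u\ne0$. Since $\Sigma$ is complete, $u$ is negative on some generator. By \eqref{eq:B} that generator lies in $E_{k+1}$, so $\nu(w)<0$.

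We claim that any vectors $\sigma_1\in E_1,\dots,\sigma_k\in E_k$ are linearly independent. Write a relation as $v=\sum_{i\in I}c_i\sigma_i=\sum_{j\in J}c_j\sigma_j$, with positive coefficients and $I\cap J=\emptyset$. By convexity, one of the two expressions gives $\varphi_l(v)\le0$, for each $l\le k+1$. But $\sum_l\varphi_l$ is positive away from the origin, so $v=0$. As $A$ is big, some linear function is positive on all the $\sigma_i$. Hence $I=J=\emptyset$.

Let $E_i'=\{\rho\in E_i:b_\rho=0\}$. Taking initial forms with respect to $\nu$ replaces $\tau_i$ by $\sum_{E_i'}t_\rho$. So the initial forms of the $a_\rho$ and the $x^m$ define a birational map from $T_0$ to
$$W'=\Big\{(a,x):\sum_{\rho\in E_i'}a_\rho x^\rho=1\text{ for }i\le k\Big\}.$$
Choose $\sigma_i\in E_i'$. By the claim, the system $a_{\sigma_i}x^{\sigma_i}=1$ has a solution at which its Jacobian has rank $k$. By the implicit function theorem, $W'$ has points over a nonempty analytically open set of values $a$, in which the other coefficients are small. So the initial forms of the $a_\rho$ are algebraically independent. Therefore every nonzero polynomial in the $a_\rho$ has valuation $0$.
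\end{proof}

The generic fiber of $W_0\to(\C^\times)^{\Sigma[1]}$ is $X^\vee$. So $\phi$ makes $T_1=\Spec\C[M']\times(\C^\times)^{\Sigma[1]}$ into a second chart of $K$.

\begin{proposition}\label{prop:compatible}
The charts $T_0$ and $T_1$ are compatible, and the origin is in the interior of $\Delta$.
\end{proposition}
\begin{proof}
Suppose that $\omega_{T_0}$ has a pole along a prime divisor $G$ of $T_1$. By Lemma \ref{lem:val}, $\ord_G$ is a nonzero monomial valuation of $T_0$. Its degree is $0$, because the $a_\rho$ are units on $T_1$. By Lemma \ref{lem:vertical} it is trivial on $\K$, hence nonnegative on $w\in\K[M']$. This contradicts the same lemma.

So $\omega_{T_0}/\omega_{T_1}$ is a Laurent polynomial on $T_1$. By Lemma \ref{lem:val} it has no pole along any toric boundary divisor of $T_1$, so it is constant. Now each nonzero $u'\in N'$ gives an element $\nu_{(u',0)}\in\cB$ of degree $0$, which is negative on $f$. This proves the second claim.
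\end{proof}

\subsection{Toric degenerations}

\begin{proposition}\label{prop:allD}
For every $X$ and every invariant divisor $D$, the algebra $R(X,D)$ degenerates to $R(P_D(f))$.
\end{proposition}
\begin{proof}
Let $h\in\C[a]$ be a common denominator of the $f_m$, and let $W_1=\{h\ne0\}\subseteq T_1$. Apply Theorem \ref{thm:algebra} to $W_0$ and $W_1$, and put
$$\cR=\bigoplus_{\nu(w)\ge0}\Lambda\theta_\nu .$$
The functions $w$ and $a_\rho^{\pm1}$ are regular on both $W_0$ and $W_1$. By part (1) of the theorem, the product preserves the condition $\nu(w)\ge0$ and adds degrees. By \eqref{eq:B}, the basis elements of degree $D$ correspond to the monomials $\xi^b\in S_D$ not divisible by any of $\xi_{E_1},\dots,\xi_{E_k}$. There are finitely many of these. So $\cR$ is a commutative algebra graded by $\Z^{\Sigma[1]}$, with degree $0$ part $\Lambda$.

By part (3), the product at $e_0$ of the basis elements $(u,b)$ and $(u',b')$ is $(u+u',b+b')$ if $\min_{E_i}(b+b')=0$ for all $i\le k$, and is zero otherwise. So the fiber at $e_0$ is
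$$\tilde S/(\xi_{E_1},\dots,\xi_{E_k}),\qquad\text{where }\tilde S=\bigoplus_{D\in\Z^{\Sigma[1]}}S_D=S\otimes\C[N].$$

Lift the $\xi_\rho$ and a basis of $N$ to homogeneous elements of $\cR\otimes\Lambda_0$. The lifts of the basis of $N$ are invertible, because the degree $0$ part is the local ring $\Lambda_0$. We obtain a graded homomorphism $\tilde S\otimes\Lambda_0\to\cR\otimes\Lambda_0$, which is surjective by Nakayama's lemma in each degree. The target is free, so the $\xi_{E_i}$ lift to elements $F_i\in S_{D_i}\otimes\Lambda_0$ of the kernel. By Nakayama's lemma again, they generate it. Since $\cU$ is open, $F\in\cU(\Lambda_0)$. Thus $\bigoplus_{d\geq0}\cR_{dD}$ satisfies condition (a) of Lemma \ref{lem:hilb}.

In the chart $T_1$, the valuations of degree $dD$ are the $\nu_{(u',dD)}$ with $u'\in N'$, and
$$\nu_{(u',dD)}(w)=\min_m\big(\langle u',m\rangle+d\,\nu_D(f_m)\big),\qquad\nu_{(u',dD)}(h)=d\,\nu_D(h).$$
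The second expression is additive in $(u',d)$. By part (3), the fiber of $\bigoplus_{d\geq0}\cR_{dD}$ at $e_1$ is therefore $R(P_D(f))$. Lemma \ref{lem:hilb} completes the proof.
\end{proof}

\subsection{Comparing polytopes}

It remains to relate the polytopes $P_D(f)$ to $\Delta$.

\begin{lemma}\label{lem:homog}
There is a Laurent presentation with the same Newton polytope as $f$ whose coefficients are homogeneous of degree one in the variables $a_\rho$, $\rho\in E_{k+1}$.
\end{lemma}
\begin{proof}
These variables do not occur in the equations of $X^\vee$, and $w$ is linear in them. Fix $\rho_0\in E_{k+1}$ and a general $c\in\C^\times$. Substitute $ca_\rho/a_{\rho_0}$ for each $a_\rho$, $\rho\in E_{k+1}$, in $\phi$ and in its inverse. As $c$ is general, the result is again a birational map to $X^\vee$, and no $f_m$ acquires a pole or becomes zero. The new pullback of $w$ is $a_{\rho_0}/c$ times the result of the substitution in $f$.
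\end{proof}

\begin{lemma}\label{lem:primitive}
If $D_{k+1}$ is Cartier, or if $D_1,\dots,D_k$ are Cartier, then the vertices of $\Delta$ are primitive.
\end{lemma}
\begin{proof}
The valuations of degree $0$ are parametrized both by $N'$ and by
$$\cB_0=\Big\{u\in N:\min_{\rho\in E_i}\langle u,\rho\rangle=0\text{ for }i\le k\Big\}.$$
The resulting bijection $\Phi:N'\to\cB_0$ is piecewise linear, and $\min_{\Delta}\langle u',\cdot\rangle=\min_{E_{k+1}}\langle\Phi(u'),\cdot\rangle$.

Let $m$ be a vertex of $\Delta$. Choose an open cone $C\subset N'_{\mathbb R}$ on which $\Phi$ is linear, the minimum over $\Delta$ is attained at $m$, and the sets $E_i'\subseteq E_i$ where $\Phi(u')$ is minimal are constant, for $i\le k+1$. Fix $u'\in C\cap N'$, and put $u=\Phi(u')$ and $d=-\langle u',m\rangle>0$.

The convex function $u+d\varphi_{k+1}$ is nonnegative. Its zero set $\sigma$ is a union of cones of $\Sigma$ and is spanned by $\bigcup_iE_i'$. There is a linear function $\ell$ positive on every $E_i'$: take one positive on $E_1\cup\dots\cup E_k$ and subtract a large multiple of $u$. Choose $\sigma_i\in E_i'$ maximizing $\ell$, and let $v=\sigma_1+\dots+\sigma_{k+1}\in\sigma$. Convexity gives $\varphi_i(v)\le1$. Writing $v$ in terms of the generators of the smallest cone of $\Sigma$ containing it gives $\ell(v)\le\sum_i\varphi_i(v)\ell(\sigma_i)$. Hence $\varphi_i(v)=1$ for all $i$.

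Let $\ell_i$ be the linear function agreeing with $\varphi_i$ on a maximal cone containing $v$. Then $\ell_i\le\varphi_i$ and $\ell_i(v)=1$, so $\ell_i(\sigma_j)=\delta_{ij}$. Also $\ell_i\in N$ if $D_i$ is Cartier. Under either hypothesis there is thus an $\ell'\in N$ which vanishes on $\sigma_1,\dots,\sigma_k$ and equals $1$ on $\sigma_{k+1}$. In the first case take $\ell_{k+1}$. In the second, take any element of $N$ equal to $1$ on the primitive vector $\sigma_{k+1}$, and correct it by multiples of $\ell_1,\dots,\ell_k$.

The cone $\Phi(C)$ is open in the $n$-dimensional space $\{\sigma_1,\dots,\sigma_k\}^\perp$. So for large $e$ the vector $eu+\ell'$ lies in $\Phi(C)\cap\cB_0$. It therefore equals $\Phi(u'')$ for some $u''\in C\cap N'$. Now $\langle u'',m\rangle=1-ed$ and $\langle u',m\rangle=-d$, so $m$ is primitive.
\end{proof}

We can now collect the results of this section.

\begin{theorem}\label{thm:main}
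Let $X$ be a quasi-Fano complete intersection in a complete toric variety $Y$, with $D_{k+1}$ big. Let $f$ be a Laurent presentation of its Givental model, with Newton polytope $\Delta$.
\begin{enumerate}
\item For every invariant divisor $D$, the algebra $R(X,D)$ degenerates to $R(P_D(f))$.
\item The algebra $R(X,D_{k+1})$ degenerates to $R(\Delta^\circ)$.
\item If $Y$ is projective, and either $D_{k+1}$ or all of $D_1,\dots,D_k$ are Cartier, then $X$ degenerates to a projective toric variety $X_{\Sigma'}$ such that $\Delta$ is the convex hull of $\Sigma'[1]$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (1) is Proposition \ref{prop:allD}. For the rest, take $f$ homogeneous as in Lemma \ref{lem:homog}. Then $\nu_{eA+H}(f_m)=e+\nu_H(f_m)$ for every integer $e$ and every invariant divisor $H$. In particular $P_A(f)=\Delta^\circ$, which gives (2).

For (3), let $H$ be ample and $D=eA+H$ with $e\gg0$. Then $D$ is ample, so $X$ degenerates to the toric variety of the normal fan $\Sigma'$ of $P_D(f)$. The polytope $\frac1eP_D(f)$ is defined by the inequalities $\langle u',m\rangle\ge-1-\nu_H(f_m)/e$. These are a small perturbation of the inequalities defining $\Delta^\circ$, so each vertex of $\Delta$ still defines a facet. Every ray of $\Sigma'$ passes through an exponent of $f$, so $\Sigma'[1]\subset\Delta$. By Lemma \ref{lem:primitive}, $\Sigma'[1]$ contains the vertices of $\Delta$.
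\end{proof}

\section{Further applications}\label{sect:apply}

\subsection{Fixed coefficients}

Here the $a_\rho$ are complex numbers, and $\phi$ need not extend to other values of them.

\begin{theorem}\label{thm:fixed}
Let $Y$ be smooth and $D_{k+1}$ ample, and let $a_\rho\in\C^\times$ be arbitrary. Suppose that $\phi:(\C^\times)^n\dashrightarrow X^\vee$ is birational and that $\phi^*w$ is a Laurent polynomial with Newton polytope $\Delta$. Then $\Delta$ has primitive vertices and contains the origin in its interior, and $R(X,D_{k+1})$ degenerates to $R(\Delta^\circ)$. In particular, $X$ degenerates to $X_\Delta$.
\end{theorem}
\begin{proof}
Since $A$ is ample, if $d>0$ and $u+d\varphi_{k+1}\ge0$, then the generators on which this function vanishes span a cone of $\Sigma$. They are therefore part of a basis of $M$. Taking $u=0$ shows that $E_1\cup\dots\cup E_k$ is part of a basis. So $X^\vee$ is the subset $W_0=\{\tau_1\cdots\tau_k\ne0\}$ of a torus $T_0$, whose coordinates are the $t_\rho$ and the remaining basis characters. The monomial valuations $\nu$ of $T_0$ correspond to the vectors $u\in\cB_0$.

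Let $u\neq0$, and let $E_i'\subseteq E_i$ be the set where $u$ is minimal, for $i\le k+1$. The minimum on $E_{k+1}$ is some $-d<0$, so $\bigcup_iE_i'$ is part of a basis. Hence $\sum_{E'_{k+1}}a_\rho x^\rho$ does not vanish identically on the variety $\{\sum_{E_i'}a_\rho x^\rho=1,\ i\le k\}$. Taking initial forms as in Lemma \ref{lem:vertical} gives $\nu(w)=\min_{E_{k+1}}\langle u,\rho\rangle<0$.

Let $T_1$ be the source of $\phi$. The proofs of Proposition \ref{prop:compatible} and Lemma \ref{lem:primitive} now apply. They show that $T_0$ and $T_1$ are compatible, and they give the claims about $\Delta$. Apply Theorem \ref{thm:algebra} with $W_1=T_1$, and form the graded algebra
$$\cR=\bigoplus_{d\ge0}\ \bigoplus_{\nu(w)\ge-d}\Lambda\theta_\nu .$$
As in Proposition \ref{prop:allD}, its fibers at $e_0$ and $e_1$ are $R(X_0,A)$ and $R(\Delta^\circ)$. It remains to verify condition (b) of Lemma \ref{lem:hilb}.

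Let $D$ be nef or equal to some $D_\rho$, and let $I\subseteq\{1,\dots,k\}$. Then $D-\sum_{i\in I}D_i$ is $K_Y+D$ plus an ample divisor. Its higher cohomology vanishes by Kodaira's theorem, applied on $Y$ and, in the second case, also on $D_\rho$. The Koszul complex gives $H^j(X_0,D)=0$ for $j>0$, and $H^0(X_0,D)=(S/(\xi_{E_1},\dots,\xi_{E_k}))_D$. The Euler sequence then gives $H^1(X_0,T_Y|_{X_0})=0$.

Let $R'$ be a flat graded deformation of $R(X_0,A)$ over a local Artin algebra $B$, and put $X'=\Proj R'$. The sheaves $\cO_{X'}(d)$ are flat over $B$ and restrict to $\cO_{X_0}(dA)$. So they are the powers of a line bundle, and by the vanishing above $R'_d=H^0(X',\cO(d))$ for $d\geq0$.

The obstructions to extending $X_0\hookrightarrow Y$ to $X'$ lie in $H^1(X_0,T_Y|_{X_0})$, so an extension exists. It pulls $A$ back to $\cO_{X'}(1)$, since $H^1(X_0,\cO)=0$. The map $S_{D_i}\otimes B\to H^0(X',D_i)$ is a surjection of free modules, so $\xi_{E_i}$ lifts to some $F_i$ in its kernel. The induced map $R(X_F,A)\to R'$ of flat algebras is an isomorphism modulo the maximal ideal of $B$. Hence it is an isomorphism.
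\end{proof}

\begin{ex}\label{ex:F2}
Take $k=0$ and let $X=Y$ be the Hirzebruch surface $\mathbb F_2$. Then
$$w=a_1xy+a_2y+a_3\frac yx+\frac{a_4}y=a_1\frac{y(x+\alpha)(x+\beta)}x+\frac{a_4}y$$
for suitable $\alpha$ and $\beta$. Replacing $y$ by $y/(x+\alpha)$ gives $a_1y(x+\beta)/x+a_4(x+\alpha)/y$, whose Newton polygon is that of $\PP^1\times\PP^1$. Omitting the term $a_2y$ gives the same computation for $X=\PP(1,1,2)$. Neither surface degenerates to $\PP^1\times\PP^1$, which is rigid. So neither ampleness nor smoothness can be dropped from Theorem \ref{thm:fixed}. In Theorem \ref{thm:main}, the field $\K$ cannot be replaced even by a quadratic extension.
\end{ex}

\subsection{Nef partitions without amenable collections}

The following example lies outside the scope of \cite{DH}.

\begin{ex}\label{ex:dp5}
Let $Y$ be the product of the sextic del Pezzo surface and $\PP^1$. Take the nef partition $E_1=\{e_1,e_2,e_1+e_2,e_3\}$, $E_2=-E_1$. The divisor $D_2$ is big, and the general $X$ is the quintic del Pezzo surface. No linear function is $-1$ on all of $E_1$, so there is no amenable collection.

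In the inverted coordinates $u,v,s$, the Givental model is
$$\frac{a_1}u+\frac{a_2}v+\frac{a_3}{uv}+\frac{a_4}s=1,\qquad w=a_5u+a_6v+a_7uv+a_8s .$$
It is parametrized birationally by $p=s-a_4$ and $q=up-a_1s$, through
$$s=p+a_4,\qquad u=\frac{q+a_1s}p,\qquad v=\frac{s(a_2u+a_3)}q .$$
So $w$ becomes a Laurent polynomial in $p$ and $q$. Its Newton polygon has vertices $(1,0)$, $(-1,1)$, $(-2,1)$, $(-2,-1)$ and $(1,-1)$. By Theorem \ref{thm:main}, $X$ degenerates to the corresponding toric surface, which is not Gorenstein.
\end{ex}

On the other hand, a presentation may fail to exist, even for an integral nef partition.

\begin{proposition}\label{prop:cubic}
There is a nef partition $E_1,E_2$ of a projective toric fourfold, with $D_2$ big, such that the general $X$ is a smooth weak Fano threefold and $X^\vee$ is irrational for general coefficients. In particular, it has no Laurent presentation.
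\end{proposition}
\begin{proof}
Let $M=\{m\in\Z^5:m_0+\dots+m_4=0\}$ be the lattice of monomials of degree zero in $z_0,\dots,z_4$. Let $\nabla_1$ be the convex hull of the cubic monomials in the ideal $(z_0z_1z_2,z_3,z_4)$, divided by $z_0z_1z_2$. Let $\nabla_2$ be the convex hull of the quadratic monomials in $(z_3,z_4)$, divided by $z_3z_4$. Both contain the origin. Their sum is contained in the polytope $\nabla$ defined by
$$m_i\ge-1\quad(0\le i\le4),\qquad m_3+m_4\ge-1,\qquad m_i+m_3+m_4\ge-1\quad(0\le i\le2).$$
The slices of $\nabla$ by $m_3+m_4=c$ are products of simplices, whose vertices vary linearly for $-1\le c\le0$ and for $0\le c\le3$. So $\nabla$ is a lattice polytope, and hence reflexive. After multiplication by $z_0\cdots z_4$, its lattice points are the quintic monomials in $(z_3,z_4)^2$ or in $z_0z_1z_2\cdot(z_3,z_4)$. Each is a product of one of our cubics and one of our quadrics. Thus $\nabla=\nabla_1+\nabla_2$.

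By Borisov's duality \cite{Bor}, such a decomposition of a reflexive polytope has a dual: the convex hull of $\nabla_1\cup\nabla_2$ is reflexive, its boundary lattice points are partitioned into the sets $E_i$ of nonzero lattice points of $\nabla_i$, and this is a nef partition. Let $\Sigma$ be a projective simplicial refinement of the face fan using all these points. Then $Y$ is smooth in codimension three \cite[\S2.2]{Bat}, so its singularities are isolated.

The function $m_3+m_4$ is positive on $E_1$, so $D_2$ is big. The system $|D_1|$ is base point free. Its polytope contains $0,m_0,m_1,m_2$, so it has dimension at least three. By Bertini's theorem the general $X$ is smooth and irreducible. Moreover $-K_X=D_2|_X$ is nef, and it is big because the mixed volume $D_2^3\cdot D_1$ is positive.

The variety $X^\vee$ is an open subset of the cubic threefold
$$z_0z_1z_2=z_3Q_3+z_4Q_4,$$
where $Q_3$ and $Q_4$ are general quadrics. By Bertini's theorem this cubic is smooth away from the triangle $z_3=z_4=z_0z_1z_2=0$. On the triangle it could be singular only at the three vertices, and there $Q_3\ne0$. So it is smooth, and it is irrational by Clemens and Griffiths \cite{CG}. A Laurent presentation would specialize to a rational parametrization for general coefficients.
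\end{proof}

\end{document}
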